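\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\re}{\operatorname{Re}}

\title[Analytic discs in Banach manifolds]
{The theorems of Poletsky--Rosay and Royden on Banach manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
\subsection{Notation}
The subject of this article is the validity in infinite dimensions of
two basic theorems on analytic discs: the Poletsky--Rosay formula for
plurisubharmonic envelopes, and Royden's theorem on the Kobayashi
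metric. We show that both hold on every complex Banach manifold and
that both can fail on a Fr\'echet manifold. It is convenient to
express them as properties $(P)$ and $(R)$ of a manifold $X$.

Manifolds are connected and Hausdorff, and Stein manifolds are finite
dimensional. We write $\D_r$ for the disc $\{\abs z<r\}$, $\D=\D_1$,
$\T=\partial\D$, and $\sigma$ for normalized arc length on $\T$. The
open ball of radius $r$ about $0$ in a Banach space $E$ is $B_r$. For
compact $K\subset\C$, the space $\A(K,X)$ consists of the continuous
maps $K\to X$ that are holomorphic on the interior $K^\circ$.

A function $X\to[-\infty,\infty)$ is plurisubharmonic if it is upper
semicontinuous and subharmonic along every holomorphic disc, the
constant $-\infty$ being allowed. A complex manifold $X$ has property
$(P)$ if {\em for every upper semicontinuous $u:X\to[-\infty,\infty)$
the function
\begin{equation}\label{poisson}
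 x\mapsto\inf\Big\{\int_\T u\circ f\,d\sigma:\ f\in\A(\cD,X),\ f(0)=x\Big\}
\end{equation}
is plurisubharmonic.} This function is then the largest
plurisubharmonic minorant of $u$.

We define the second property also for {\em almost complex} Banach
manifolds. These are real $C^\infty$ Banach manifolds with an
endomorphism $J$ of $TX$, $J^2=-1$, which in charts is $C^\infty$ for
the operator norm. Let $\partial_1,\partial_2$ be the derivatives in
$\re z$ and $\operatorname{Im}z$. A $C^1$ map $f$ from a plane domain
to $X$ is holomorphic if $\partial_1f+J\partial_2f=0$. We write
$f'=\partial_1f$. The Kobayashi--Royden pseudometric is
\[
 \kappa(v)=\inf\{1/r:\ f:\D_r\to X\text{ holomorphic},\ f'(0)=v\},
 \qquad v\in TX .
\]
The Kobayashi pseudodistance $k$ is defined by chains of discs, using
the metric $\abs{dz}/(1-\abs z^2)$ on $\D$. We say that $X$ has
property $(R)$ if {\em $\kappa$ is finite and upper semicontinuous on
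$TX$, and $k(x,y)=\inf\int\kappa(\gamma'(t))\,dt$, where $\gamma$ runs
over the piecewise $C^1$ paths from $x$ to $y$.}

\subsection{Known results}
In finite dimensions both properties are well understood.

\begin{proposition}\label{knownP}
Every finite dimensional complex manifold has property $(P)$.
\end{proposition}

This is due to Poletsky \cite{poletsky} for domains in $\C^n$ and to
Rosay \cite{rosay1} in general. L\'arusson and Sigurdsson \cite{ls}
obtained the analogous result for envelopes with logarithmic poles.
There are extensions to locally irreducible complex spaces
\cite{df1,df2} and to almost complex manifolds \cite{bk}. In infinite
dimensions, Bu and Schachermayer \cite{bs} treated Banach spaces,
where the linear structure is available for modifying discs.

\begin{proposition}\label{knownR}
Every finite dimensional almost complex manifold has property $(R)$.
\end{proposition}

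This was proved by Royden \cite{royden} for complex manifolds and by
Kruglikov \cite{kruglikov} for almost complex ones. The delicate part
is the semicontinuity, which requires the deformation of a large disc.
It can fail when $J$ is only H\"older continuous \cite{ipr}.

The integral formula for $k$ on complex Banach manifolds is discussed
in \cite{ehhm}. Chirka \cite{chirka} left open whether it holds on
almost complex Banach manifolds. The result closest to ours is that of
Anakkar and Zagorodnyuk \cite[Theorem 2.3]{az}, who extended Royden's
lemma on neighborhoods of embedded discs to complex {\em Hilbert}
manifolds. This lemma is what Royden's proof of $(R)$ needs. We know
of no proof of $(P)$ even for Hilbert manifolds.

\subsection{Manifolds with property $(P)$ or $(R)$}
In the first three theorems nothing is assumed about the model space,
and $X$ need not have partitions of unity.

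Let $u:X\to[-\infty,\infty)$ be upper semicontinuous and let
$\alpha:X\to[0,\infty)$ be any function. For $f\in\A(\cD,X)$ put
\[
 H(f)=\int_\T u\circ f\,d\sigma
      +\sum_{0<\abs\zeta<1}\alpha(f(\zeta))\log\abs\zeta,
 \qquad \hat u(x)=\inf_{f(0)=x}H(f).
\]
The sum is the infimum of its finite subsums. Let $\mathcal F$ be the
class of plurisubharmonic $v\le u$ such that, whenever $\alpha(p)>0$,
we have $v(x)\le\alpha(p)\log\norm{x-p}+O(1)$ as $x\to p$ in a chart.

\begin{theorem}\label{poletsky}
Every complex Banach manifold has property $(P)$. More generally,
$\hat u$ is the largest element of $\mathcal F$, for all $u$ and
$\alpha$.
\end{theorem}

For $u=0$ this is a disc formula for pluricomplex Green functions with
arbitrary poles and weights. The next result answers Chirka's question.

\begin{theorem}\label{royden}
Every almost complex Banach manifold has property $(R)$.
\end{theorem}

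Theorem~\ref{poletsky} depends on the following extension of the
tubular neighborhood theorem of Docquier--Grauert \cite{dg} and Siu
\cite{siu}.

\begin{theorem}\label{tube}
Let $S$ be a Stein manifold, $X$ a complex Banach manifold, and
$f:S\to X$ a holomorphic map.
\begin{enumerate}
\item There is a holomorphic map $e$ from a neighborhood of the zero
section of $f^*TX$ to $X$ such that, for all $z\in S$, we have
$e(0_z)=f(z)$ and the derivative of $e$ along the fiber at $0_z$ is
the identity of $T_{f(z)}X$.
\item If $f$ is an embedding and $X$ is metrizable, then $f$ extends
to a biholomorphism from a neighborhood of the zero section of the
normal bundle onto a neighborhood of $f(S)$.
\end{enumerate}
\end{theorem}

Finally, Banach spaces cannot be replaced by Fr\'echet spaces. Here
holomorphic means continuous and G\^ateaux holomorphic.

\begin{theorem}\label{frechet}
There is a metrizable complex manifold, modelled on a nuclear
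Fr\'echet space, which has neither property $(P)$ nor property $(R)$.
\end{theorem}

\subsection{}
In \S\ref{patching} we prove a patching lemma for a pair of compact
sets in the plane and deduce Theorem~\ref{tube} from it. The lemma is
a Banach space version of the solution of the nonlinear Cousin problem
by Rosay \cite{rosay2}, in the form given by Chakrabarti
\cite[\S2]{chakrabarti}. It is suited to infinite dimensions because
it uses neither compactness nor Stein neighborhoods in the target.

Theorems~\ref{poletsky} and \ref{royden} are proved in
\S\ref{banach}. The former uses the patching lemma once more. For the
latter, an oscillation argument takes the place of Fredholm theory.
The example for Theorem~\ref{frechet} is constructed in
\S\ref{example}. Apart from textbook material, the only results used
without proof are those in Proposition~\ref{bungart}.

\section{Patching on Separated Pairs}\label{patching}
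\subsection{Some definitions}
A pair $(K_1,K_2)$ of compact sets in $\C$ is {\em separated} if
$K_1\setminus K_2$ and $K_2\setminus K_1$ have disjoint closures. We
put $K_{12}=K_1\cap K_2$. If $F$ is a complex Banach space, then
$\A(K,F)$ carries the supremum norm. The Cauchy transform of a
bounded, compactly supported, strongly measurable $g:\C\to F$ is
\[
 Tg(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,dA(\zeta).
\]
It satisfies $\dbar Tg=g$. The usual H\"older estimates for $T$ hold
for every $F$, as one sees by composing with linear functionals.

We shall use the following results of Bungart \cite{bungart1,bungart2}
and Leiterer \cite{leiterer}. Banach bundles have norm continuous
transition functions.

\begin{proposition}\label{bungart}
Let $S$ be a Stein manifold.
\begin{enumerate}
\item Every topological complex Banach bundle on $S$ has a holomorphic
structure. A holomorphic Banach bundle on $S$ which is topologically
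trivial is holomorphically trivial.
\item $H^1(S,W)=0$ for every holomorphic Banach bundle $W$ on $S$.
\item Every holomorphic map from a closed complex submanifold of $S$,
connected or not, to a Banach space extends holomorphically to $S$.
\end{enumerate}
\end{proposition}

\subsection{The patching lemma}
\begin{lemma}\label{patch}
Let $(K_1,K_2)$ be a separated pair and $p\in K_1\setminus K_2$. There
is a constant $C_0\ge1$ with the following property. Let $F$ be a
complex Banach space, and let $R$ map the closed ball of radius $\rho$
about $0$ in $\A(K_{12},F)$ into $\A(K_{12},F)$. Suppose that $R$ has
Lipschitz constant at most $1/(2C_0)$ and that
$\norm{R(0)}\le\rho/(2C_0)$. Then there are $a\in\A(K_1,F)$ and
$b\in\A(K_2,F)$, of norm at most $2C_0\norm{R(0)}$, with
\[
 a(p)=0,\qquad b=a+R(a)\quad\text{on }K_{12}.
\]
\end{lemma}
\begin{proof}
Take a smooth $\psi:\C\to[0,1]$ equal to $1$ near
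$\overline{K_1\setminus K_2}$ and to $0$ near
$\overline{K_2\setminus K_1}$. Extend $c\in\A(K_{12},F)$ by zero, let
$\Lambda=T(c\,\dbar\psi)$, and put
\[
 T_1c=(1-\psi)c+\Lambda-\Lambda(p),\qquad
 T_2c=\psi c-\Lambda+\Lambda(p).
\]
Near any point of $K_1$, either $\psi\equiv1$ or $K_1$ coincides with
$K_{12}$. In both cases $T_1c$ is continuous on $K_1$ and
$\dbar T_1c=0$ on $K_1^\circ$. The same reasoning applies to $T_2$. So
$T_j:\A(K_{12},F)\to\A(K_j,F)$ are linear maps, bounded by a constant
$C_0\ge1$ independent of $F$. They satisfy $T_1c+T_2c=c$ on $K_{12}$
and $T_1c(p)=0$.

The map $c\mapsto-R(T_1c)$ is a contraction of the ball
$\norm c\le2\norm{R(0)}$ into itself. Let $c$ be its fixed point, and
take $a=T_1c$, $b=-T_2c$.
\end{proof}

\subsection{Proof of Theorem~\ref{tube}}
We first reduce to the case of a trivial bundle. Let $V=f^*TX$. Since
$S$ is finite dimensional, it is covered by finitely many open sets,
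possibly disconnected, over which $V$ is trivial. A partition of unity
on $S$ then makes $V$ a topological direct summand of a trivial Banach
bundle. By Proposition~\ref{bungart}(1) there are a holomorphic Banach
bundle $V'$ and a Banach space $E$ such that $V\oplus V'=S\times E$
holomorphically.

Let $Z$ be the product of $X$ with the total space of $V'$. It has a
projection $\pi:Z\to S$ and a section $s(z)=(f(z),0_z)$. The tangent
space to the fiber of $\pi$ at $s(z)$ is $V_z\oplus V'_z=E$. A {\em
tube} over an open set $Y\subset S$ is a holomorphic map $\Phi$ from a
neighborhood of $Y\times\{0\}$ in $Y\times E$ to $Z$ such that
\[
 \pi\Phi(z,w)=z,\qquad \Phi(z,0)=s(z),\qquad
 \partial_w\Phi(z,0)=\mathrm{id}.
\]
We identify tubes that agree near $Y\times\{0\}$. We note three facts.
\begin{itemize}
\item Tubes exist locally, as one sees in a chart of $X$.
\item Tubes that agree on overlaps patch together. Indeed, restrict
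them to sets of the form $W\times B_r$ and use the identity theorem on
each ball.
\item By the inverse function theorem, two tubes over $Y$ satisfy
\begin{equation}\label{transition}
 \Phi_1(z,w)=\Phi_2(z,w+c(z,w)),
\end{equation}
where $c$ is holomorphic near $Y\times\{0\}$ and $c=O(\norm w^2)$.
\end{itemize}
For part (1) it suffices to find a tube over $S$. Its restriction to
$V$, followed by the projection $Z\to X$, is then the required map $e$.

Embed $S$ as a closed submanifold of $\C^n$. A {\em box} is a product
of $n$ compact nondegenerate rectangles with sides parallel to the
axes. A tube over a box $Q$ means a tube over a neighborhood of
$Q\cap S$ in $S$. The next lemma uses Forstneri\v c's method
\cite{forstneric} of splitting a fiber preserving map. We add a weight
in the fiber variable, which will allow us to pass to the limit.

\begin{lemma}\label{boxes}
Let $\ell=\re(\omega z_j)-t$, where $\omega^4=1$ and $t$ is real.
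Suppose that $\{\ell=0\}$ cuts a box $Q$ into boxes
$Q'\subset\{\ell\le0\}$ and $Q''\subset\{\ell\ge0\}$, over which there
are tubes $\Phi_1$ and $\Phi_2$. Let $Q^-=Q^\circ\cap\{\ell<-1\}$ and
$\epsilon>0$. Then there are a tube $\Phi$ over $Q$ and a holomorphic
map $\eta:Q^-\times B_1\to E$, with
$\norm{\eta(z,w)}\le\epsilon\norm w^2$, such that
$\Phi(z,w)=\Phi_1(z,w+\eta(z,w))$ over $Q^-\cap S$.
\end{lemma}
\begin{proof}
We may assume $\ell=\re z_1$. Choose $0<\delta<1/2$ and a box
$K\times P\subset\C\times\C^{n-1}$ containing $Q$ in its interior, and
put
\[
 K_1=K\cap\{\re z_1\le\delta\},\qquad K_2=K\cap\{\re z_1\ge-\delta\}.
\]
This is a separated pair. If $\delta$ is small and $K\times P$ is
close to $Q$, then $\Phi_j$ is a tube over $K_j\times P$.

By compactness, the map $c$ in \eqref{transition} is bounded and
holomorphic on $(U\cap S)\times B_r$ for some $r>0$ and some convex
open $U\supset K_{12}\times P$. Regard it as a holomorphic map from
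$U\cap S$ to the Banach space of bounded holomorphic maps $B_r\to E$
which are $O(\norm w^2)$. Extend it to $U$ by
Proposition~\ref{bungart}(3). After shrinking $U$, the Schwarz lemma
gives $\norm{c(z,w)}\le M\norm w^2$ on $U\times B_r$ for some $M$. Put
\[
 \lambda(z_1)=e^{-N(z_1+2\delta)},\qquad
 c_N(z,w)=\lambda^{-1}c(z,\lambda w).
\]
On $K_{12}$ we have $\abs\lambda\le e^{-N\delta}$. Hence, for large
$N$, the map $c_N$ is bounded and holomorphic on $U'\times B_3$ for a
neighborhood $U'$ of $K_{12}\times P$. For $z\in K_{12}\times P$, its
norm on $B_3$ and its Lipschitz constant on $B_2$ are at most
$9Me^{-N\delta}$.

Let $F$ be the Banach space of bounded holomorphic maps
$P^\circ\times B_1\to E$ which are $O(\norm w^2)$. We write elements
of $\A(K_{12},F)$ as functions of $(z,w)$. For $\norm a\le1$ put
\[
 R(a)(z,w)=c_N(z,w+a(z,w)).
\]
The Cauchy estimates show that $R(a)\in\A(K_{12},F)$. For large $N$,
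Lemma~\ref{patch} gives $a$ and $b$ of norm at most $\epsilon$ with
$b=a+R(a)$. By \eqref{transition}, this equation says that the tubes
\[
 \Phi_1\big(z,w+\lambda a(z,w/\lambda)\big)\quad\text{and}\quad
 \Phi_2\big(z,w+\lambda b(z,w/\lambda)\big)
\]
agree over $(K_{12}^\circ\times P^\circ)\cap S$. They therefore define
a tube $\Phi$ over $Q$. On $Q^-$ we have $\abs\lambda\ge1$. So
$\eta(z,w)=\lambda a(z,w/\lambda)$ is defined on $Q^-\times B_1$ and
has norm at most $\epsilon\norm w^2$.
\end{proof}

There is a tube over every box. Otherwise, by Lemma~\ref{boxes},
repeated bisection would produce boxes without tubes that shrink to a
point, contrary to local existence.

Now take boxes $Q_1\subset Q_2\subset\cdots$, where $Q_{j+1}$ is
obtained by moving one face of $Q_j$ outwards by one unit, and the
$4n$ faces are taken cyclically. Lemma~\ref{boxes} gives tubes
$\Phi_j$ over $Q_j$ such that $\Phi_{j+1}=\Phi_j\circ g_j$ over
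$Q_{j+1}^-\cap S$, where
\[
 g_j(z,w)=(z,w+\eta_j(z,w)),\qquad
 \norm{\eta_j}\le2^{-j}\norm w^2\ \text{ on }Q_{j+1}^-\times B_1 .
\]
Let $W\subset\C^n$ be open and bounded. Choose $j\ge3$ so that
$W\subset Q_{m+1}^-$ for all $m\ge j$. The compositions
$g_j\circ\cdots\circ g_m$ map $W\times B_{1/4}$ into
$W\times B_{1/2}$. On $B_{1/2}$ the map $g_m(z,\cdot)$ has Lipschitz
constant at most $1+2^{1-m}$. Hence these compositions converge
uniformly, as $m\to\infty$, to a holomorphic map
$h_j(z,w)=(z,w+O(\norm w^2))$, and $h_j=g_j\circ h_{j+1}$. The tubes
$\Phi_j\circ h_j$ over $W\cap S$ are thus independent of $j$, and they
patch to a tube over $S$. This proves (1).

For (2), Proposition~\ref{bungart}(2) splits the normal bundle
sequence, so that $f^*TX=TS\oplus\nu$. The restriction of $e$ to a
small neighborhood of the zero section of $\nu$ is a local
biholomorphism. Its inverse germs at the zero section form a section,
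over $f(S)$, of the sheaf of its local right inverses. In a metrizable
space, a section of a sheaf over a subset extends to a neighborhood
\cite[II.3.3]{godement}. The extension is an injective local
biholomorphism, and its inverse is the required map. \qed

\section{Banach Manifolds have Properties $(P)$ and $(R)$}\label{banach}
\subsection{Proof of Theorem~\ref{poletsky}}
Let $X$ be a complex manifold modelled on the Banach space $E$. We
attach nearly extremal discs to a given disc along arcs of its
boundary. The scheme is that of Drinovec Drnov\v sek and Forstneri\v c
\cite{df1,df2}, and the use of outer functions comes from \cite{df2}.

\subsubsection{Families of discs}
Let $g$ be a holomorphic map from a disc containing $\cD$ to $X$. The
bundle $g^*TX$ is trivial by Proposition~\ref{bungart}(1). So
Theorem~\ref{tube} gives a neighborhood $W$ of $\cD$ and a holomorphic
map
\begin{equation}\label{family}
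 \Phi_g:W\times B_r\to X,\qquad \Phi_g(\zeta,0)=g(\zeta),\qquad
 \partial_w\Phi_g(\zeta,0)\text{ invertible}.
\end{equation}

\begin{lemma}\label{extremal}
Let $\hat u(x)<c$. There are a holomorphic map $g$ near $\cD$ with
$g(0)=x$, a finite set $Z\subset\D\setminus\{0\}$, a continuous
$h:\T\to\mathbb R$, and a holomorphic $\Psi:W\times B_r\to X$, where
$W$ is a neighborhood of $\cD$, such that:
\begin{enumerate}
\item $\int_\T h\,d\sigma+\sum_{\zeta\in Z}\alpha(g(\zeta))\log\abs\zeta<c$;
\item $\Psi(\zeta,w)=g(\zeta)$ if $w=0$ or $\zeta\in Z$;
\item $u(\Psi(\zeta,w))<h(\zeta)$ on $\T\times B_r$, and $u\circ\Psi$
is bounded above on $\cD\times B_r$;
\item $(\zeta,w)\mapsto(\zeta,\Psi(\zeta,w))$ maps $\D_r\times B_r$
biholomorphically onto an open subset of $\C\times X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g\in\A(\cD,X)$ with $g(0)=x$ and $H(g)<c$. Choose $Z$ and a
continuous $h>u\circ g$ satisfying (1). The set
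$\{(\zeta,y)\in\T\times X:u(y)<h(\zeta)\}$ is open. So for $t<1$ close
to $1$ we may replace $g(\zeta)$ by $g(t\zeta)$ and $Z$ by $Z/t$,
which makes $g$ holomorphic near $\cD$. Let $q$ be a polynomial with
zero set $Z$, and put $\Psi(\zeta,w)=\Phi_g(\zeta,q(\zeta)w)$. For
small $r$, (3) follows from semicontinuity and compactness, and (4)
from the inverse function theorem.
\end{proof}

By (1)--(3) we have $H(\Psi(\cdot,w))<c$ for all $w\in B_r$. By (4)
the centers of these discs fill a neighborhood of $x$. Hence $\hat u$
is upper semicontinuous.

\subsubsection{The mean value inequality}
Let $f$ be holomorphic near $\cD$, and let $\varphi>\hat u\circ f$ be
continuous on $\T$. To prove that $\hat u$ is plurisubharmonic, it
suffices to show that
\begin{equation}\label{mean}
 \hat u(f(0))\le\int_\T\varphi\,d\sigma .
\end{equation}
Let $\Phi=\Phi_f$ be as in \eqref{family}, with $r$ so small that
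$u\circ\Phi$ is bounded above on $\cD\times B_r$.

For $t\in\T$ choose $c_t$ with $\hat u(f(t))<c_t<\varphi(t)$, and let
$g_t,Z_t,h_t,\Psi_t,r_t$ be given by Lemma~\ref{extremal} for
$x=f(t)$ and $c=c_t$. Let $U_t\not\ni0$ be an open disc about $t$ such
that $f(U_t)\subset\Psi_t(0,B_{r_t/2})$ and $\varphi>c_t$ on
$U_t\cap\T$. Fix finitely many $U_t$ that cover $\T$. Let $M$ be an
upper bound for $\abs\varphi$, for $u\circ\Phi$ on $\cD\times B_r$,
and for the corresponding functions $u\circ\Psi_t$ on
$\cD\times B_{r_t}$.

Given $\epsilon>0$, choose closed arcs $I_1,\dots,I_m\subset\T$ and
open discs $\Delta_j',\Delta_j$ with
$I_j\subset\Delta_j'\Subset\Delta_j$, such that
$\sigma(\T\setminus\bigcup I_j)<\epsilon$, the $\overline\Delta_j$ are
pairwise disjoint, and each $\overline\Delta_j$ lies in one of the
chosen $U_t$. We give the data belonging to that $t$ the index $j$.
The sets
\[
 K_1=\cD\setminus\bigcup\Delta_j',\qquad
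 K_2=\cD\cap\bigcup\overline\Delta_j
\]
form a separated pair with $0\in K_1\setminus K_2$ and
$K_1^\circ\cup K_2^\circ=\D$. Let $C_0$ be the constant of
Lemma~\ref{patch} for $p=0$.

For $z$ near $\cD\cap\overline\Delta_j$ and small $(s,w)\in\C\times E$,
Lemma~\ref{extremal}(4) allows us to define
\[
 \xi(z)=\Psi_j(0,\cdot)^{-1}(f(z)),\qquad
 \gamma(z,s,w)=\Psi_j(s,\cdot)^{-1}(\Phi(z,w))-\xi(z).
\]
These maps are holomorphic, $\gamma(z,0,0)=0$, and
$G(z)=\partial_w\gamma(z,0,0)$ is invertible. Put
\[
 \Gamma(z,s,w)=G(z)^{-1}\gamma(z,s,w)-w .
\]
Both $\Gamma$ and $\partial_w\Gamma$ vanish on the compact set
$K_2\times\{(0,0)\}$. So we can choose $0<\rho<r$ such that
$\rho\sup_{K_2}\norm G<\min r_j/2$, and such that $\Gamma$ is defined
and $\norm{\partial_w\Gamma}\le1/(2C_0)$ for $z\in K_2$,
$\abs s\le\rho$, $\norm w\le\rho$. Next choose $0<\delta<\rho$,
smaller than the modulus of every point of $\bigcup Z_j$, such that
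$\norm{\Gamma(z,s,0)}\le\rho/(2C_0)$ for $z\in K_2$ and
$\abs s\le\delta$.

Take an outer function in $\A(\cD,\C)$ whose modulus on $\T$ is
smooth, positive, equal to $1$ on $I_j$ and less than $1$ elsewhere.
A sufficiently high power $\chi_j$ of it satisfies
\[
 \abs{\chi_j}\le1,\qquad \abs{\chi_j}=1\text{ on }I_j,\qquad
 \abs{\chi_j}\le\delta\text{ on }\cD\setminus\Delta_j'.
\]
For $\tau\in\T$, apply Lemma~\ref{patch} to the map given on
$K_{12}\cap\overline\Delta_j$ by
$R(a)(z)=\Gamma(z,\tau\chi_j(z),a(z))$. We obtain $a$ and $b$ of norm
at most $\rho$, with $a(0)=0$ and $Gb=\gamma(z,\tau\chi_j,a)$ on
$K_{12}\cap\overline\Delta_j$. This equation says that the formulas
\[
 f_\tau(z)=\begin{cases}
  \Phi(z,a(z)),& z\in K_1,\\
  \Psi_j\big(\tau\chi_j(z),\,\xi(z)+G(z)b(z)\big),& z\in\cD\cap\overline\Delta_j,
 \end{cases}
\]
agree on $K_{12}$. The second one makes sense because
$\norm{\xi+Gb}<r_j$. Thus $f_\tau\in\A(\cD,X)$ and $f_\tau(0)=f(0)$.

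For $\delta<\abs s<1$, let $n_j(s)$ be the sum of $\log\abs z$ over
the solutions $z\in\D$ of $\chi_j(z)=s$. All these solutions lie in
$\Delta_j'$. If $\zeta\in Z_j$ and $\chi_j(z)=\zeta/\tau$, then
$f_\tau(z)=g_j(\zeta)$. Consequently
\begin{equation}\label{estimate}
 \hat u(f(0))\le H(f_\tau)\le M\epsilon+\sum_j\Big(
 \int_{I_j}h_j(\tau\chi_j)\,d\sigma
 +\sum_{\zeta\in Z_j}\alpha(g_j(\zeta))\,n_j(\zeta/\tau)\Big).
\end{equation}

We average the right side over $\tau$. The integral over $I_j$ has
mean $\sigma(I_j)\int_\T h_j\,d\sigma$. For all but countably many
$\tau$, the zeros of $\chi_j-\zeta/\tau$ are simple. Apply Jensen's
formula to this function on $\D_t$, average over $\tau$, and let
$t\uparrow1$. Since $\abs{\chi_j(0)}<\abs\zeta$, we get
\[
 \int_\T n_j(\zeta/\tau)\,d\sigma(\tau)
 =\log\abs\zeta-\int_\T\log\max(\abs{\chi_j},\abs\zeta)\,d\sigma
 \le\sigma(I_j)\log\abs\zeta .
\]
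By \eqref{estimate} and Lemma~\ref{extremal}(1),
\[
 \hat u(f(0))\le M\epsilon+\sum_j\sigma(I_j)c_j
 \le\int_\T\varphi\,d\sigma+2M\epsilon .
\]
As $M$ was fixed before $\epsilon$, this proves \eqref{mean}.

\subsubsection{End of proof of Theorem~\ref{poletsky}}
Constant discs show that $\hat u\le u$. Suppose $\alpha(p)>0$, and
take a chart in which $p=0$ and $u\le M$ on $B_{2r}$. If
$0<\norm x<r$, the disc $\zeta\mapsto x-\zeta rx/\norm x$ passes
through $p$ at $\zeta=\norm x/r$. So
$\hat u(x)\le M+\alpha(p)\log(\norm x/r)$, and $\hat u\in\mathcal F$.

Conversely, let $v\in\mathcal F$ and $f\in\A(\cD,X)$. Unless
$v\circ f\equiv-\infty$ on $\D$, its Riesz measure has mass at least
$\alpha(f(\zeta))$ at each $\zeta\in\D$. The Riesz formula on $\D_t$,
together with Fatou's lemma as $t\uparrow1$, gives $v(f(0))\le H(f)$.
Hence $v\le\hat u$. The case $\alpha=0$ is property $(P)$. \qed

\subsection{Proof of Theorem~\ref{royden}}
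In \S\ref{linear} we invert a real linear Cauchy--Riemann operator
with values in a Banach space. In \S\ref{deformation} we use this to
deform discs, and in \S\ref{endroyden} we deduce property $(R)$.

\subsubsection{The linear equation}\label{linear}
Let $E$ be a complex Banach space and let $U$ be an open disc
containing $\cD$. In infinite dimensions a term of order zero is not a
compact perturbation of $\dbar$. If the term is antilinear, however, a
holomorphic weight makes it oscillate. This device is familiar from
inverse problems in the plane; see Bukhgeim \cite{bukhgeim}.

\begin{lemma}\label{oscillation}
Let $L(z)$, $z\in\overline U$, be uniformly bounded antilinear
operators on $E$, norm continuous for $z\ne0$. There is a bounded real
linear map $g\mapsto\xi$ from $C^0(\overline U,E)$ to
$C^{1/2}(\overline U,E)$ such that $\dbar\xi+L\xi=g$ in $U$.
\end{lemma}
\begin{proof}
Put $\xi=e^{Nz}\eta$ and $e_N(z)=e^{N(\bar z-z)}$, where $N>0$. The
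equation becomes $\dbar\eta+e_NL\eta=e^{-Nz}g$. Extend functions by
zero outside $U$ and let $M_N\eta=T(e_NL\eta)$. It suffices to show
that $M_N$ has norm less than $1$ on $C^{1/2}$ for some $N$, since we
can then take $\eta=(1+M_N)^{-1}T(e^{-Nz}g)$.

Let $\beta_z(\zeta)=L(\zeta)\eta(\zeta)/(z-\zeta)$. The function $e_N$
has modulus $1$ and changes sign under translation by $i\pi/(2N)$.
Therefore
\[
 \norm{M_N\eta(z)}\le\frac1{2\pi}
 \big\lVert\beta_z(\cdot+i\pi/(2N))-\beta_z\big\rVert_{L^1}.
\]
Translation of $1/\zeta$ is continuous in $L^{3/2}_{\rm loc}$.
Translation of $L\eta$ is continuous in $L^3$, uniformly for
$\norm\eta_{C^{1/2}}\le1$. By H\"older's inequality, the norm of
$M_N:C^{1/2}\to C^0$ tends to $0$. On the other hand,
$M_N:C^0\to C^{3/4}$ is bounded uniformly in $N$. The inequality
$\norm\cdot_{C^{1/2}}\le C\norm\cdot_{C^0}^{1/3}\norm\cdot_{C^{3/4}}^{2/3}$
completes the proof.
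\end{proof}

\begin{lemma}\label{rightinverse}
Let $D=\dbar+A+L$, where $A$ and $L$ are smooth near $\cD$, with
values in the complex linear and the antilinear operators on $E$
respectively. Then
\[
 C^{1,1/2}(\cD,E)\to C^{1/2}(\cD,E)\times E\times E,\qquad
 \xi\mapsto(D\xi,\xi(0),\xi'(0)),
\]
has a bounded real linear right inverse.
\end{lemma}
\begin{proof}
On small discs the equation $\dbar G+AG=0$ has smooth invertible
solutions $G_j$, found by solving $G=1-T(AG)$ by iteration. The maps
$G_j^{-1}G_l$ form a holomorphic cocycle. It splits by
Proposition~\ref{bungart}(1), so there is an invertible solution $G$
near $\cD$. Since $G^{-1}DG=\dbar+G^{-1}LG$, we may assume $A=0$.
Choose $U$ so that $L$ is smooth near $\overline U$.

Extend $g\in C^{1/2}(\cD,E)$ to $U$ by $g(z/\abs z)$, and solve
$D\xi=g$ by Lemma~\ref{oscillation}. Then $\dbar\xi=g-L\xi$ is in
$C^{1/2}(\overline U,E)$. So $\xi\in C^{1,1/2}(\cD,E)$, with a bound
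in terms of $g$.

It remains to solve $D\xi=0$ with a prescribed $1$-jet. Given
$a,b\in E$, start with $a+bz$ and add terms divisible by $\bar z$, of
degrees $1$, $2$ and $3$ in turn, to get a polynomial $q$ in
$z,\bar z$ with $Dq=O(\abs z^3)$. Then $q(0)=a$ and $q'(0)=b-L(0)a$.
By Lemma~\ref{oscillation} we can solve
\[
 \dbar\eta+(\bar z/z)^2L\eta=z^{-2}Dq .
\]
The map $\xi=q-z^2\eta$ satisfies $D\xi=0$, so it belongs to
$C^{1,1/2}(\cD,E)$ as before. It has the same $1$-jet at $0$ as $q$.
Every step is bounded and real linear in $(a,b)$.
\end{proof}

\subsubsection{Deformation of discs}\label{deformation}
Let $(X,J)$ be an almost complex Banach manifold. We first check that
holomorphic discs $f$ are $C^\infty$. The $L^p$ theory is not
available for general Banach spaces, so we use only H\"older
estimates. Work in a chart near $z_0=0$, and give the model space the
complex structure $J(f(0))$. Then $g=\dbar f=O(\abs z)$, and on a
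small disc $f-Tg$ is holomorphic. The identity
\[
 \frac1{z-\zeta}=-\frac1\zeta-\frac z{\zeta^2}+\frac{z^2}{\zeta^2(z-\zeta)}
\]
shows that $f$ differs from its first Taylor polynomial at $z_0$ by
$O(\abs{z-z_0}^{3/2})$. The estimate is locally uniform in $z_0$, so
$f$ is locally $C^{1,1/2}$. The usual Schauder argument, by difference
quotients and freezing of coefficients, now gives $f\in C^\infty$. In
that argument, interpolation replaces the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{deform}
Let $f$ be a holomorphic map from a neighborhood of $\cD$ to $X$.
There are a complex Banach space $E$, a neighborhood $W$ of $\cD$, and
a smooth $\Phi:W\times B_r\to X$ with $\Phi(z,0)=f(z)$, such that
$(z,w)\mapsto(z,\Phi(z,w))$ is a diffeomorphism onto an open set.
Moreover, there is a $C^1$ map $(a,b)\mapsto\xi_{a,b}$ from a
neighborhood of $0$ in $E\times E$ to $C^{1,1/2}(\cD,E)$ such that
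\[
 \xi_{0,0}=0,\qquad \xi_{a,b}(0)=a,\qquad \xi_{a,b}'(0)=b,
\]
and each $f_{a,b}(z)=\Phi(z,\xi_{a,b}(z))$ is holomorphic on $\D$.
\end{lemma}
\begin{proof}
Over a disc containing $\cD$, choose a smooth complex linear
trivialization $\tau(z):(T_{f(z)}X,J)\to E$. Take finitely many charts
$\phi_j$ of $X$ and a partition of unity $\psi_j$ near $\cD$ such that
$f$ maps the support of $\psi_j$ into the domain of $\phi_j$. Near the
graph of $f$ put
\[
 \Theta(z,x)=\sum_j\psi_j(z)\,\tau(z)\,d\phi_j(f(z))^{-1}
             \big(\phi_j(x)-\phi_j(f(z))\big).
\]
On the graph we have $\Theta=0$ and $\partial_x\Theta=\tau$. So
$(z,x)\mapsto(z,\Theta(z,x))$ is a local diffeomorphism along the
compact graph of $f|_{\cD}$, and it is injective there. It is
therefore a diffeomorphism on a neighborhood. Its inverse defines
$\Phi$.

The map $\Phi(z,\xi(z))$ is holomorphic exactly when
\[
 \mathcal N(\xi):=\partial_1\xi+\tilde J(z,\xi)\partial_2\xi+h(z,\xi)=0,
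\]
where $\tilde J=(\partial_w\Phi)^{-1}J\,\partial_w\Phi$ and
$h=(\partial_w\Phi)^{-1}(\partial_1\Phi+J\partial_2\Phi)$. We have
$\tilde J(z,0)=i$ and $h(z,0)=0$. For small $r$, the derivatives of
$\tilde J$ and $h$ up to order four are bounded on $\cD\times B_r$.
Hence $\mathcal N$ is a $C^1$ map from a neighborhood of $0$ in
$C^{1,1/2}$ to $C^{1/2}$. Its derivative at $0$ is $2D$, with $D$ as
in Lemma~\ref{rightinverse}. By that lemma and the inverse function
theorem, $\xi\mapsto(\mathcal N(\xi),\xi(0),\xi'(0))$ has a local
$C^1$ right inverse taking $0$ to $0$. Let $\xi_{a,b}$ be its value at
$(0,a,b)$.
\end{proof}

\subsubsection{End of proof of Theorem~\ref{royden}}\label{endroyden}
In Lemma~\ref{deform}, the vectors
\[
 f_{a,b}'(0)=\partial_1\Phi(0,a)+\partial_w\Phi(0,a)b
\]
fill a neighborhood of $f'(0)$ in $TX$. So $\kappa\le1$ near $f'(0)$.
Taking $f$ constant, we see by homogeneity that $\kappa$ is finite. If
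$\kappa(v)<c$, there is a disc $f$, holomorphic near $\cD$, with
$f'(0)=v/c$. Hence $\kappa\le c$ near $v$, and $\kappa$ is upper
semicontinuous.

Let $\gamma$ be a $C^1$ path with $\gamma'(t)=v$, and let $c$ and $f$
be as above. For small real $s$, write $\gamma(t+s)=\Phi(cs,w(s))$.
Since $\gamma(t+s)$ and $f(cs)$ agree to first order, $w(s)=o(s)$. On
$C^{1,1/2}$ the operator
\[
 \xi\mapsto\frac{\xi(cs)-\xi(0)}{cs}-\xi'(0)
\]
has norm $O(\abs s^{1/2})$. So on a fixed small ball, the map
$b\mapsto\xi_{0,b}(cs)/(cs)$ differs from the identity by a map which
vanishes at $0$ and has Lipschitz constant $O(\abs s^{1/2})$. For
small $s$ it therefore takes the value $w(s)/(cs)$. The corresponding
disc $f_{0,b}$ sends $0$ to $\gamma(t)$ and $cs$ to $\gamma(t+s)$.
Letting $c\downarrow\kappa(v)$, we obtain
\[
 \limsup_{s\to0}\frac{k(\gamma(t),\gamma(t+s))}{\abs s}\le\kappa(\gamma'(t)).
\]
The right side is bounded in $t$, by semicontinuity. So
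$t\mapsto k(\gamma(0),\gamma(t))$ is Lipschitz, with derivative at
most $\kappa(\gamma'(t))$ almost everywhere. This gives
$k\le\inf\int\kappa(\gamma')$. For the reverse inequality, note that a
holomorphic disc maps a Poincar\'e geodesic to a path whose
$\kappa$-length is no greater, and apply this to each link of a chain.
\qed

\section{Proof of Theorem~\ref{frechet}}\label{example}
\subsection{A Fr\'echet bundle with few discs}
Our manifold is the total space of a vector bundle over $\C$. Its
transition map combines two alternating shifts with essential
singularities. This pattern comes from Gabber's example, in rigid
geometry, of a locally free sheaf without global sections
\cite[\S2.1]{conrad}. His argument uses sequences of finite support.
For a Fr\'echet fiber we need a quantitative substitute.

Let $F$ be the nuclear Fr\'echet space of complex sequences
$v=(v_n)_{n\ge0}$ with
\[
 \norm v_l=\sup_n\abs{v_n}\exp(\exp(3^nl))<\infty,\qquad l=1,2,\dots
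\]
For $\nu=0,1$, put $(\Sigma_\nu v)_{n+1}=v_n$ if $n\equiv\nu\pmod2$,
and let the other coordinates of $\Sigma_\nu v$ be zero. Then
$\norm{\Sigma_\nu v}_l\le\norm v_{3l}$ and $\Sigma_\nu^2=0$. So
$1+\lambda\Sigma_\nu$ is an automorphism of $F$ for every
$\lambda\in\C$, with inverse $1-\lambda\Sigma_\nu$.

Let $(p_j,q_j)$, $j\in\mathbb N$, be a dense sequence in
$\{\re z<-1\}\times\{\re z>1\}$. Put $U_-=\{\re z<1\}$ and
$U_+=\{\re z>-1\}$. Glue $U_-\times F^{\mathbb N}$ to
$U_+\times F^{\mathbb N}$ over $U_-\cap U_+$ by the rule that, in the
$j$-th component,
\begin{equation}\label{gluing}
 \big(1-e^{1/(z-p_j)}\Sigma_0\big)v^-=\big(1-e^{1/(z-q_j)}\Sigma_1\big)v^+ .
\end{equation}
This defines a holomorphic vector bundle $\pi:X\to\C$. The manifold
$X$ is metrizable, and its model space $\C\times F^{\mathbb N}$ is a
nuclear Fr\'echet space.

\begin{lemma}\label{rigid}
Let $f:\D\to X$ be holomorphic. If $\phi=\pi\circ f$ takes both values
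$p_j$ and $q_j$, then the $j$-th component of $f$ vanishes identically.
\end{lemma}
\begin{proof}
The set $\Omega=\D\setminus\phi^{-1}\{p_j,q_j\}$ is connected. Along
$f$, the two sides of \eqref{gluing} define a single holomorphic map
$s=(s_n):\Omega\to F$. The functions $s_n$ are locally bounded,
uniformly in $n$. Fix a closed disc $K\subset\Omega$ and put
$m_n=\sup_K\abs{s_n}$. We claim that there is a $Y_0$ such that
\begin{equation}\label{descent}
 m_{n+1}\le e^{-Y}\ \Longrightarrow\ m_n\le e^{-Y^{1/3}}
 \qquad(n\ge0,\ Y\ge Y_0).
\end{equation}
Assume this, and let $l\ge\log Y_0$. Since $\norm s_{l+1}$ is bounded
on $K$, we have $m_n\le\exp(-\exp(3^nl))$ for all large $n$. By
\eqref{descent} and downward induction, the same holds for all $n$.
Letting $l\to\infty$ gives $s=0$ on $K$, and the lemma follows.

We prove \eqref{descent} for even $n$. For odd $n$ one uses $q_j$ in
place of $p_j$. Below, $c$ and $C$ are positive constants independent
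of $n$ and $Y$. Near a point of $\phi^{-1}(p_j)$, choose a coordinate
$t$ with $\phi-p_j=t^d$, $d\ge1$. Let it be valid on a disc
$\abs t\le2\rho$ which $\phi$ maps into $U_-$. The functions
\[
 s_n\qquad\text{and}\qquad s_{n+1}+e^{t^{-d}}s_n
\]
are coordinates of $v^-$. So they extend holomorphically to this disc
and are bounded there by $C$. In particular
$\log\abs{s_{n+1}}\le C+\abs t^{-d}$.

Suppose $m_{n+1}\le e^{-Y}$, with $Y$ large. The two constants theorem
in $\Omega$ gives $\log\abs{s_{n+1}}\le C-cY$ on $\abs t=\rho$. Define
$r$ by $r^{-d}=\sqrt Y$. The three circles theorem on
$r/2\le\abs t\le\rho$ gives
\[
 \log\abs{s_{n+1}}\le C+2^d\sqrt Y-\frac{cY}{\log Y}\le0
 \qquad\text{on }\abs t=r .
\]
On this circle we thus have $\log\abs{s_n}\le C-\re t^{-d}$, and
$\re t^{-d}\ge\sqrt Y/2$ on one third of it. Since also
$\abs{s_n}\le C$, the Poisson integral gives
$\log\abs{s_n}\le C-c\sqrt Y$ on $\abs t=r/2$. The three circles
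theorem on $r/2\le\abs t\le2\rho$ now gives
$\log\abs{s_n}\le C-c\sqrt Y/\log Y$ on $\abs t=\rho$. By the two
constants theorem, a bound of the same form holds on $K$. For large
$Y$ it is less than $-Y^{1/3}$.
\end{proof}

\subsection{Failure of $(P)$ and $(R)$}
Let $o$ be the zero vector over $0\in\C$. Call $x\in\pi^{-1}(0)$ {\em
general} if none of its components in $F^{\mathbb N}$ is zero. General
points accumulate at $o$.

Let $f$ be a holomorphic disc centered at a general point, and let
$\phi=\pi\circ f$. Then
\begin{equation}\label{halfplane}
 \re\phi\le1\text{ everywhere,}\quad\text{or}\quad
 \re\phi\ge-1\text{ everywhere}.
\end{equation}
Indeed, otherwise the image of $\phi$ is open and contains both $p_j$
and $q_j$ for some $j$, contradicting Lemma~\ref{rigid}.

Let $v_x$ be the vector $\partial_1$ at $x$ in the chart
$U_-\times F^{\mathbb N}$. For general $x$, \eqref{halfplane} and the
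Schwarz lemma give $\kappa(v_x)\ge1/2$. But $\kappa(v_o)=0$, because
the zero section is an entire curve. So $\kappa$ is not upper
semicontinuous, and $(R)$ fails.

Now take the bounded continuous function $u=-\min(\abs{\re\pi},3)$. If
$f\in\A(\cD,X)$ is centered at a general point, then $\re\phi$ has
mean zero on $\T$. By \eqref{halfplane},
$\int_\T\abs{\re\phi}\,d\sigma\le2$. So the envelope \eqref{poisson}
is at least $-2$ at general points. Large discs in the zero section
show that it equals $-3$ at $o$. It is therefore not plurisubharmonic,
and $(P)$ fails. \qed

Upper regularization does not repair the disc formula here. A
plurisubharmonic minorant of $u$ is bounded above, so it is constant
on each fiber and on the zero section. Hence the largest one is the
constant $-3$.

\section{A Problem}
{\em Does every almost complex Banach manifold have property $(P)$?}

Lemma~\ref{deform} supplies the deformations of a single disc.
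However, the disc $\Psi_j(\tau\chi_j(z),\xi(z))$ used in the proof of
Theorem~\ref{poletsky} would be only approximately holomorphic. To
correct it, one would need a bound for the right inverse in
Lemma~\ref{rightinverse} as the exponent in $\chi_j$ grows. Our proof
does not give an adequate one.

\end{document}
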